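\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Seg}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Exceptional sets for farthest points\\ on Alexandrov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On most Alexandrov surfaces, flat ones aside, no point has more than three farthest points, and the points having more than one lie on countably many rectifiable arcs. The points joined to a farthest point by only two segments form a set of Hausdorff dimension zero if $\kappa\diam^2\le\pi^2/4$, where $\kappa$ is the lower curvature bound. Beyond this threshold they may have positive area.
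\end{abstract}

{\small Math. Subj. Classification (2020): 53C45, 53C22, 54E52}

\section{Introduction}

Throughout, an \emph{Alexandrov surface} is a compact Alexandrov space of dimension two, with a lower curvature bound and empty boundary \cite{BGP}. With the Gromov--Hausdorff distance, those of curvature at least $\kappa$ form a Baire space $\A(\kappa)$ \cite{IRV}. A property holds for \emph{most} elements of such a space if it fails only on a meager set. Flat tori and flat Klein bottles make up two components of $\A(0)$, whose farthest points are described in \cite{RVf}. We write $\B(0)$ for the rest of $\A(0)$, and put $\B(\kappa)=\A(\kappa)$ for $\kappa\neq0$.

\medskip

The problem of how often a point has several farthest points goes back to H.~Steinhaus \cite[A35]{CFG}. T.~Zamfirescu proved that most points of most convex surfaces have a single farthest point, reached by exactly three segments \cite{Z1}. He later showed that, on any convex surface, the points with several farthest points form a $\sigma$-porous set \cite{Z2}. Generic Riemannian metrics were treated by J.~Rouyer \cite{R}. Our starting point is the paper \cite{RV} of J.~Rouyer and C.~V\^{\i}lcu. They extended Zamfirescu's first theorem to most surfaces of $\B(\kappa)$, and asked whether the second one extends as well.

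\medskip

We answer this question affirmatively, with much smaller exceptional sets. On most $A\in\B(\kappa)$, \emph{every} point has at most three farthest points, and is joined to each by at most five segments. Only countably many points reach either bound. Outside countably many rectifiable arcs, whose union is $\sigma$-porous, the farthest point is unique and is reached by at most three segments (Theorem \ref{main}). The number three and the dimension of the set of points with several farthest points cannot be lowered. On topological spheres, that set is rectifiable without any genericity assumption (Theorem \ref{sphere}), which sharpens \cite{Z2} even for convex surfaces.

The points joined to a farthest point by only two segments behave differently. On most surfaces they form a set of Hausdorff dimension zero, provided that $\kappa\diam^2\le\pi^2/4$ (Theorem \ref{two} and its corollary). The constant is optimal: immediately beyond it, this set has positive area on most surfaces of some open set (Theorem \ref{large}), although it is meager by \cite{RV}. We do not know whether the zero-dimensional set of Theorem \ref{two} is typically countable.

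Section \ref{SA} collects known facts, and Section \ref{SL} provides a first variation inequality and a transversality lemma. Section \ref{SF} deals with the number of farthest points. The last two sections concern the points with two segments, below and above the threshold.

\section{Alexandrov surfaces}\label{SA}

We refer to \cite{BGP} for the basic theory. For $x\in A$, put $r(x)=\max d(x,\cdot)$, and let $F_x$ be the set of points at distance $r(x)$ from $x$. The space of directions $\Sigma_x$ is a circle of length $2\pi-\omega(x)\le2\pi$. The points with $\omega(x)>0$ are \emph{conical}, and there are at most countably many. At any other point, $\Sigma_x$ is the unit circle of a Euclidean plane $T_x$.

A \emph{segment} is a shortest path, and $\Seg_{xy}$ is the set of segments from $x$ to $y$. The directions of $\sigma\in\Seg_{xy}$ at $x$ and at $y$, both pointing into $\sigma$, are denoted by $u_\sigma$ and $v_\sigma$. Segments do not branch and have no conical interior points. In particular, distinct segments of equal length issuing from $x$ have distinct directions and meet only at extremities. The directions of segments that are unique between their extremities are dense in $\Sigma_x$.

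If $y\in F_x$, the first variation formula shows that each direction at $y$ is within $\pi/2$ of some $v_\sigma$, $\sigma\in\Seg_{xy}$. So, if $y$ is not conical, either $\#\Seg_{xy}\ge3$, or there are two segments and their directions at $y$ are opposite.

Whenever $A_n\to A$, we embed all these surfaces in one compact metric space, so that the convergence is in the sense of Hausdorff.

\begin{lemma}\label{conv}
Let $A_n\to A$ in $\A(\kappa)$, and let $x_n\in A_n$ tend to $x$.
\begin{enumerate}
\item[(a)] {\rm\cite{RV}} Limits of points of $F_{x_n}$ belong to $F_x$.
\item[(b)] {\rm\cite[\S3]{IRV}} If segments $\sigma_n,\tau_n$ issuing from $x_n$ tend to non-trivial segments $\sigma,\tau$, then $\liminf\measuredangle(\sigma_n,\tau_n)\ge\measuredangle(\sigma,\tau)$. If $x$ is not conical, then $\measuredangle(\sigma_n,\tau_n)\to\measuredangle(\sigma,\tau)$ and $\omega(x_n)\to0$.
\item[(c)] {\rm\cite{P}} For large $n$ there are homeomorphisms $A_n\to A$ whose displacement tends uniformly to $0$.
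\item[(d)] {\rm\cite[10.8]{BGP}} The area measures of $A_n$ converge weakly to that of $A$.
\end{enumerate}
\end{lemma}

A \emph{$\kappa$-polyhedron} is a surface of $\A(\kappa)$ glued from finitely many triangles of the model plane $\mathbb{M}_\kappa$ of curvature $\kappa$. Its \emph{vertices} are its conical points.

\begin{lemma}\label{dense}
Most surfaces of $\A(\kappa)$ have no conical points, and $\kappa$-polyhedra are dense in $\A(\kappa)$ {\rm\cite{IRV}}. Smooth surfaces of curvature greater than $\kappa$ are dense in $\B(\kappa)$ {\rm\cite[\S3]{RV}}.
\end{lemma}

A set $E\subset A$ is \emph{porous} if for each $x\in E$ there are $\alpha>0$ and points $z\ne x$ arbitrarily close to $x$ with $B(z,\alpha d(x,z))\cap E=\emptyset$. A countable union of porous sets is \emph{$\sigma$-porous}. Such a set has area zero, by the density theorem for doubling measures.

A \emph{Lipschitz graph} is an arc of $A$ which, in some bi-Lipschitz chart, is the graph of a Lipschitz function on a compact interval. It is rectifiable and porous. If, in such a chart, the chords of a set avoid a neighbourhood of some direction, then the set is locally contained in a Lipschitz graph. This way of proving rectifiability is classical for nearest points, see \cite{E}.

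\section{Two lemmas}\label{SL}

The first lemma is a first variation inequality in which the base point is allowed to move.

\begin{lemma}\label{chart}
Let $x\in A$ be non-conical. There is a bi-Lipschitz map $\phi$ from a neighbourhood of $x$ onto a neighbourhood of $0$ in $T_x$ with the following property. If $x_n,x_n'\to x$, and $\sigma_n\in\Seg_{x_nc_n}$ tends to a non-trivial segment $\sigma$, then
\[
d(x_n',c_n)\le d(x_n,c_n)-u_\sigma\cdot\bigl(\phi(x_n')-\phi(x_n)\bigr)+o\bigl(d(x_n,x_n')\bigr).
\]
\end{lemma}

\begin{proof}
Call $c\neq x$ admissible if it is joined to $x$ by a unique segment, and let $e_c\in\Sigma_x$ be its direction. Fix admissible points $a,b$ with $e_a,e_b$ linearly independent, and define $\phi$ by
\[
\phi(z)\cdot e_c=d(x,c)-d(z,c),\qquad c=a,b.
\]
Let $x_n,x_n'\to x$, with $t_n=d(x_n,x_n')>0$. Choose segments from $x_n$ to $a$ and $b$. By Lemma \ref{conv}(b), there are similarities $I_n:\Sigma_{x_n}\to\Sigma_x$, with ratios tending to $1$, under which their directions tend to $e_a$ and $e_b$. A unit vector is determined by its angles with $e_a$ and $e_b$. Hence $I_n(u_{\sigma_n})\to u_\sigma$ for every sequence $\sigma_n$ as in the statement.

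Along a subsequence, the image under $I_n$ of the direction of a segment from $x_n$ to $x_n'$ tends to a unit vector $h$. Hinge comparison, applied to an initial piece of $\sigma_n$ of fixed length, gives
\begin{equation}\label{hinge}
d(x_n',c_n)\le d(x_n,c_n)-t_n\,u_\sigma\cdot h+o(t_n).
\end{equation}
Exchanging $x_n$ and $x_n'$ gives a similar inequality, with a unit vector $h'$. Take $c_n=c$ admissible and add the two: we get $(h+h')\cdot e_c\le0$. The vectors $e_c$ are dense in $\Sigma_x$, so $h'=-h$, and (\ref{hinge}) is an equality for $c_n=c$. Therefore $\phi(x_n')-\phi(x_n)=t_nh+o(t_n)$.

Every sequence has a subsequence of this kind. This proves the inequality, and shows that $\phi$ is bi-Lipschitz near $x$. It is open there by invariance of domain.
\end{proof}

From now on we omit $\phi$, and write $x_n'-x_n$. Suppose that $x\ne y$ are non-conical, that $x_n,x_n'\to x$ and $y_n,y_n'\to y$, and that $\sigma_n\in\Seg_{x_ny_n}$ tends to $\sigma$. Applying the lemma at both ends, with $c_n$ the midpoint of $\sigma_n$, we obtain
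\begin{multline}\label{var}
d(x_n',y_n')\le d(x_n,y_n)-u_\sigma\cdot(x_n'-x_n)-v_\sigma\cdot(y_n'-y_n)\\
+o\bigl(|x_n'-x_n|+|y_n'-y_n|\bigr).
\end{multline}

The second lemma follows the usual pattern of parametric transversality. Let $(S,g)$ be a smooth closed surface or a polyhedron. Let $N$ be a union of small disjoint closed balls around the vertices, if there are any, and let $\mathcal E$ be the Fr\'echet space of smooth functions vanishing on $N$. For $f\in\mathcal E$ put $g_f=e^{2f}g$. Neither the $3$-manifold $\mathbb U$ of directions at non-conical points nor the angles depend on $f$.

Consider a manifold $Q$ with smooth maps $\ell:Q\to(0,\infty)$ and $u_i,v_i:Q\to\mathbb U$, $1\le i\le m$. Say that $f$ \emph{realizes} $q\in Q$ if there are $m$ simple $g_f$-geodesic arcs of length $\ell(q)$, with end directions $u_i(q)$ and $v_i(q)$, which meet only at common extremities and none of which is contained in $N$.

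\begin{lemma}\label{trans}
For most $f\in\mathcal E$, each realized point of $Q$ has a neighbourhood in which all realized points lie on a submanifold of codimension $3m$. In particular, they form a discrete set if $\dim Q=3m$, and there are none if $\dim Q<3m$.
\end{lemma}

\begin{proof}
Let $\tilde v_i(f,q)$ be the direction, at its other end, of the $g_f$-geodesic of length $\ell(q)$ starting along $u_i(q)$. Realized points solve the $3m$ equations $\tilde v_i=v_i$.

Suppose that $f$ realizes $q$. Replace $f$ by $f+t\varphi$, where $\varphi$ is supported near an interior point of the $i$-th arc, away from $N$ and from the other arcs. To first order in $t$, the end of this arc moves tangentially by $-\int\varphi$. Its normal displacement and its rotation are $J(\ell)$ and $J'(\ell)$, where
\[
J''+KJ=\partial_\nu\varphi,\qquad J(0)=J'(0)=0,
\]
$K$ being the curvature and $\partial_\nu$ the normal derivative. Along the arc, $\varphi$ and $\partial_\nu\varphi$ are arbitrary functions supported in a small interval, so these three numbers take arbitrary values. Hence the derivative of $(\tilde v_1,\dots,\tilde v_m)$ along some finite-dimensional subspace $\mathcal E_0\subset\mathcal E$ is onto.

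This remains true near $O\times C$, for some open neighbourhood $O$ of $f$ and some compact neighbourhood $C$ of $q$. The functions $f'\in O$ for which all solutions in $C$ are transverse form an open set. It is dense in $O$, by Sard's theorem applied to the families $f'+\mathcal E_0$. Finally, the interiors of countably many sets $O\times C$ cover all pairs $(f,q)$ such that $f$ realizes $q$.
\end{proof}

\section{Multiple farthest points}\label{SF}

We count farthest points and segments together, by means of
\[
\mu(x)=\sum_{y\in F_x}\max(1,\#\Seg_{xy}-2).
\]
Thus $\mu(x)=1$ means that $x$ has one farthest point, reached by at most three segments.

\begin{theorem}\label{main}
On most $A\in\B(\kappa)$:
\begin{enumerate}
\item[(i)] $\mu(x)\le3$ for every $x\in A$;
\item[(ii)] $\mu(x)=3$ for at most countably many $x$;
\item[(iii)] the set $\{\mu\ge2\}$ is covered by countably many Lipschitz graphs. In particular it is $\sigma$-porous and has $\sigma$-finite length.
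\end{enumerate}
\end{theorem}

The three statements come from one linear independence property. On a surface without conical points, a \emph{relation} consists of distinct segments $\sigma_1,\dots,\sigma_m$ of the same positive length issuing from one point, $m\ge1$, and of non-zero reals $\lambda_i$ such that
\begin{equation}\label{rel}
\sum_i\lambda_i=0,\qquad \sum_i\lambda_iu_{\sigma_i}=0,\qquad
\sum_{\sigma_i\text{ ends at }y}\lambda_iv_{\sigma_i}=0\quad\text{for each }y.
\end{equation}

\begin{lemma}\label{norel}
Most $A\in\B(\kappa)$ have neither conical points nor relations.
\end{lemma}

\begin{proof}
Start with a smooth surface of curvature greater than $\kappa$. Fix $m$ and a partition of $\{1,\dots,m\}$ into $k$ classes. Consider the following data: a length $\ell$; points $x,y_1,\dots,y_k$; distinct directions $u_i$ at $x$; distinct directions $v_i$ at $y_j$, for $i$ in the $j$-th class; non-zero reals $\lambda_i$. We claim that the $3+2k$ equations (\ref{rel}) are independent at each solution.

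The first two equations force $m\ge3$. Suppose that the combination of the differentials with coefficients $a\in\R$, $h\in T_x$, $w_j\in T_{y_j}$ vanishes. Varying $u_i$ shows that $h$ is parallel to every $u_i$, so $h=0$. Varying $v_i$ and $\lambda_i$ shows that $w_j$ is parallel to $v_i$ and that $a+w_j\cdot v_i=0$, for $i$ in the $j$-th class. This class has at least two elements. So $w_j\ne0$ would give $a+|w_j|=a-|w_j|=0$, which is absurd. Hence all $w_j$ vanish, and so does $a$.

The solutions with $\sum\lambda_i^2=1$ therefore form a manifold $Q$ of dimension
\[
1+2+2k+2m+(m-1)-(3+2k)=3m-1.
\]
There are countably many such manifolds. By Lemmas \ref{trans} and \ref{dense}, smooth surfaces without relations are dense in $\B(\kappa)$.

Let $\mathcal D(m,\varepsilon)$ be the set of surfaces without conical points that have a relation with $m$ segments at mutual Hausdorff distances at least $\varepsilon$. Suppose that a sequence of them tends to a smooth surface. Normalize by $\sum\lambda_i^2=1$, and extract a subsequence along which the partition is constant and the segments and coefficients converge. The limit segments are distinct. The squared norms of the vector sums in (\ref{rel}) depend only on the coefficients and the angles, so (\ref{rel}) passes to the limit by Lemma \ref{conv}(b). Dropping the zero coefficients, we get a relation on the limit surface.

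Thus $\mathcal D(m,\varepsilon)$ is nowhere dense, and Lemma \ref{dense} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be as in Lemma \ref{norel}. For $y\in F_x$, let $K_y$ be the space of finitely supported functions $\lambda$ on $\Seg_{xy}$ with $\sum\lambda_\sigma v_\sigma=0$. Its dimension is $\max(1,\#\Seg_{xy}-2)$. Since there are no relations, the map
\[
\bigoplus_{y\in F_x}K_y\to\R\oplus T_x,\qquad
\lambda\mapsto\Bigl(\sum\lambda_\sigma,\ \sum\lambda_\sigma u_\sigma\Bigr)
\]
is injective. Its image $W_x$ has dimension $\mu(x)$, which proves (i).

A \emph{configuration} is a point $x$, its base, together with an ordered list of all the segments from $x$ to $F_x$. Its \emph{type} is the number of segments and their partition according to endpoints. Consider two sequences of configurations converging to the same configuration, all of one type, with bases $x_n\ne x_n'$ tending to $x$. Put $t_n=|x_n'-x_n|$. Along a subsequence,
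\[
\frac{r(x_n')-r(x_n)}{t_n}\to a,\qquad \frac{x_n'-x_n}{t_n}\to h .
\]
We claim that $(a,h)$ is orthogonal to $W_x$. It suffices to find, for each $y\in F_x$, a vector $w\in T_y$ such that
\begin{equation}\label{lin}
a+u_\sigma\cdot h+v_\sigma\cdot w=0\qquad\text{for all }\sigma\in\Seg_{xy}.
\end{equation}
Let $y_n\in F_{x_n}$ and $y_n'\in F_{x_n'}$ be the endpoints corresponding to $y$.

\textbf{Case 1:} $\#\Seg_{xy}\ge3$. Each $\sigma\in\Seg_{xy}$ is a limit of segments from both sequences, so (\ref{var}) applies in both directions:
\[
r(x_n')-r(x_n)+u_\sigma\cdot(x_n'-x_n)+v_\sigma\cdot(y_n'-y_n)=o(t_n+|y_n'-y_n|).
\]
The $v_\sigma$ span $T_y$, whence $|y_n'-y_n|=O(t_n)$. Any limit point $w$ of $(y_n'-y_n)/t_n$ satisfies (\ref{lin}).

\textbf{Case 2:} $\#\Seg_{xy}=2$. The two $v_\sigma$ are opposite, so we can choose $w$ such that $b=u_\sigma\cdot h+v_\sigma\cdot w$ is the same for both segments. Put $z_n=y_n+t_nw$. Segments from $x_n'$ to $z_n$ accumulate only on these two segments, so (\ref{var}) gives
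\[
r(x_n)=d(x_n,y_n)\le d(x_n',z_n)+t_nb+o(t_n)\le r(x_n')+t_nb+o(t_n).
\]
Thus $a+b\ge0$. Exchanging the two sequences changes the signs of $a,h,w,b$, so $a+b=0$. The claim is proved.

If $\mu(x)=3$, the claim contradicts $|h|=1$. So all configurations of the same type near the given one have base $x$. If $\mu(x)=2$, the claim confines $h$ to a fixed line, so the bases of these configurations lie on a Lipschitz graph. There are finitely many types, and the configurations of each type form a separable metric space. The Lindel\"of property now gives (ii) and (iii).
\end{proof}

On a sphere, the Jordan curve theorem can replace the absence of relations. The round projective plane and the flat tori show that some topological assumption is needed.

\begin{theorem}\label{sphere}
On every Alexandrov surface homeomorphic to the sphere, the points with more than one farthest point are covered by countably many Lipschitz graphs and a countable set.
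\end{theorem}

\begin{proof}
Consider the space of triples $(x,y,z)$ with $x$ non-conical and $y\ne z$ in $F_x$, and fix one of them. The sets $U_y,U_z\subset\Sigma_x$ of directions of segments to $y$ and to $z$ are compact and disjoint. Two points of $U_y$ cannot separate two points of $U_z$, for the four segments would form two Jordan curves crossing at $x$ and meeting nowhere else. So $U_y$ and $U_z$ lie in disjoint closed arcs, and some unit vector $e$ satisfies
\[
\alpha:=\max_{u\in U_y}u\cdot e<\beta:=\min_{u\in U_z}u\cdot e .
\]
Suppose that triples $(x_n,y_n,z_n)$ and $(x_n',y_n',z_n')$ tend to $(x,y,z)$, and that $x_n'-x_n=t_ne+o(t_n)$ with $t_n>0$. By Lemma \ref{chart},
\begin{align*}
r(x_n')&=d(x_n',z_n')\le d(x_n,z_n')-\beta t_n+o(t_n)\le r(x_n)-\beta t_n+o(t_n),\\
r(x_n)&=d(x_n,y_n)\le d(x_n',y_n)+\alpha t_n+o(t_n)\le r(x_n')+\alpha t_n+o(t_n).
\end{align*}
This contradicts $\alpha<\beta$. Hence the first entries of the triples near $(x,y,z)$ lie on a Lipschitz graph, and we conclude by the Lindel\"of property.
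\end{proof}

We end the section by showing that the bounds on farthest points in Theorem \ref{main} are attained.

\begin{proposition}
For each $\kappa$ there is a non-empty open set of surfaces in $\B(\kappa)$ on which $\{\#F_x\ge3\}$ is non-empty and $\{\#F_x\ge2\}$ has positive length.
\end{proposition}

\begin{proof}
Describe the lines of the round projective plane $(S^2/\pm,g)$ by their unit normals $\nu$, and put
\[
\psi(\nu)=\operatorname{Re}(\nu_1+i\nu_2)^6+\nu_3\operatorname{Re}(\nu_1+i\nu_2)^3 .
\]
The Funk transform is invertible on even spherical harmonics, so there is a smooth function $f$ whose integral along each line is $2\psi$. For the metric $(1+\varepsilon f)^2g$, the largest distance from $x$ to a point of a line through $x$ is $\pi/2+\varepsilon\psi+o(\varepsilon)$, uniformly. Indeed, half the length of the line is an upper bound. Conversely, a segment from $x$ to the midpoint of the line is close to one of the two halves. Its $g$-length is at least that of this half, and the integrals of $f$ along the two curves differ by $o(1)$.

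Among the lines through $x_0=[0:0:1]$, the function $\psi$ is largest on the three with normals $e_j=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)\in\R^2\times\{0\}$. For $x=[\xi:1]$ with $\xi\in\R^2$ small, the corresponding local maxima are $1-\xi\cdot e_j+O(|\xi|^2)$. Let $B_1,B_2,B_3$ be disjoint closed balls centred at the points of these three lines at distance $\pi/2$ from $x_0$.

Choose a small disc $D=\{|\xi|\le\rho\}$, and then $\varepsilon$ small. For $x\in D$, the set $F_x$ lies in the interior of $\bigcup B_j$, so the closed sets $D_j=\{x\in D: F_x\cap B_j\neq\emptyset\}$ cover $D$. Since $\min_j\xi\cdot e_j\le-|\xi|/2$, we have $\xi\cdot e_j<0$ on $D_j\cap\partial D$. Rescale the surface so that it belongs to $\B(\kappa)$. By Lemma \ref{conv}(a,c), these properties persist on all nearby surfaces.

If $\bigcap D_j$ were empty, we could enlarge the $D_j$ slightly and take a subordinate partition of unity $\chi_j$. Then $\sum\chi_je_j$ would be a nowhere vanishing field on $D$, pointing inward along $\partial D$, which is impossible. Moreover, $D_1$ and $D_2\cup D_3$ are proper closed subsets covering $D$. Their intersection separates $D$, hence contains a non-trivial continuum, and so has positive length.
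\end{proof}

\section{Points with two segments}\label{ST}

We now estimate the number of segments from below.

\begin{theorem}\label{two}
On most $A\in\B(\kappa)$, the points $x$ with $\kappa r(x)^2<\pi^2/4$ that are joined to some farthest point by fewer than three segments form a $\sigma$-porous set of Hausdorff dimension $0$.
\end{theorem}

By rescaling, the equality $\kappa(\diam A)^2=\pi^2/4$ defines a nowhere dense set. So Theorems \ref{main} and \ref{two} give the following statement, whose hypothesis on the diameter is void for $\kappa\le0$.

\begin{corollary}
On most $A\in\B(\kappa)$ with $\kappa(\diam A)^2\le\pi^2/4$, every point outside a $\sigma$-porous set of $\sigma$-finite length has a unique farthest point, and is joined to it by exactly three segments.
\end{corollary}

We use the long loops of \cite{RV}. A \emph{long loop} at $x$, with \emph{midpoint} $y\in F_x$, is a pair of segments from $x$ to $y$, possibly equal, such that each direction at $y$ is within $\pi/2$ of one of them. If $\#\Seg_{xy}\le2$, there is such a loop. By Lemma \ref{conv}(a,b), limits of long loops are long loops, even when the surface varies.

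Fix $R>0$ with $\kappa R^2<\pi^2/4$, and let $L_R(A)$ be the compact set of points at which there is a long loop of length at most $2R$. We shall make $L_R(A)$ finite on a dense set of surfaces. The main difficulty comes from loops whose midpoint is a vertex of a polyhedron. We remove them by splitting the vertices repeatedly, and first describe the effect of a splitting on pairs of directions.

For $0<\omega<\pi$, put $s=\pi-\omega/2$ and $C_\omega=\R/2s\mathbb Z$. A pair of points of $C_\omega$ is \emph{balanced} if it cuts $C_\omega$ into two arcs of length at most $\pi$. Given a compact set $\Gamma$ of balanced pairs and $a\in C_\omega$, let $\Gamma^a$ be the set of pairs in $C_{\omega/2}$ represented by reals $\psi_1,\psi_2$ such that
\begin{equation}\label{child}
\psi_1,\psi_2\in[-s,s],\qquad s\le\psi_2-\psi_1\le\pi,\qquad\{a+\psi_1,a+\psi_2\}\in\Gamma .
\end{equation}
It is again a compact set of balanced pairs. We call $\Gamma^a$ and $\Gamma^{a+s}$ the \emph{children} of $\Gamma$ for the axis $a$. The empty set has \emph{rank} $0$, and $\Gamma$ has rank at most $n+1$ if, for some axis, both children have rank at most $n$.

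The rank is monotone under inclusion. It is also upper semicontinuous: if $\omega_k\to\omega$ and all limit pairs of sets $\Gamma_k$ in $C_{\omega_k}$ belong to a set $\Gamma$ of rank at most $n$, then $\Gamma_k$ has rank at most $n$ for large $k$. This follows by induction on $n$, because the conditions (\ref{child}) are closed.

Let $H(\lambda)$ be the set of pairs whose longer arc has length $\lambda\in[s,\pi]$, and $V(c)$ the set of balanced pairs symmetric about $c$. Call these sets \emph{elementary}. The recursion in the next proof was suggested by the construction of point sets with many halving lines in \cite{ELSS}.

\begin{lemma}\label{rank}
A finite union of elementary sets has finite rank.
\end{lemma}

\begin{proof}
For $H(\lambda)$, put $\tau=(\lambda-s)/\omega\in[0,\frac12]$. Half the length of $C_{\omega/2}$ is $s+\omega/4$. So, for any axis, each child lies in a set $H(\lambda')$ with parameter $\tau'=|2\tau-\frac12|$.

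Let $\Gamma\subset H(\lambda)$ with $\tau>0$. Suppose that the midpoints of the longer arcs of its pairs lie in an arc of length $\Theta\le2s$ centred at $c$. Choose the axis $a=c+s/2$. A pair passes to $\Gamma^a$ only if its midpoint is within $s-\lambda/2$ of $a$, that is, in
\[
[\,c+\tau\omega/2,\ c+s-\tau\omega/2\,].
\]
The condition for the other child is symmetric about $c$. Thus both children are empty if $\Theta<\tau\omega$. Otherwise, unless $\tau'=0$, they satisfy our assumption with $\omega'=\omega/2$ and $\Theta'=(\Theta-\tau\omega)/2$. Note that
\[
\Theta'/\omega'=\Theta/\omega-\tau .
\]
If $\tau=\frac12$, then $\tau'=\frac12$, and the iteration ends with empty sets. If $\tau=0$, any axis leads to the case $\tau=\frac12$. In general $\tau+\tau'\ge\frac14$, so after finitely many steps the iteration either ends or reaches $\tau=0$. Hence $H(\lambda)$ has finite rank.

Now consider $V(c)$. For a pair passing to $V(c)^a$, the arc $[a+\psi_1,a+\psi_2]$ is centred at $c$ or at $c+s$. Its centre is within $s-(\psi_2-\psi_1)/2\le s/2$ of $a$. If $a=c\pm s/2$, this forces $\psi_2-\psi_1=s$. Both children then lie in sets $H(\lambda')$, so $V(c)$ has finite rank. For any other $a$, only one of the two centres is possible, and $V(c)^a$ lies in a set $V(c')$.

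So, whatever the axis, each child of an elementary set lies in an elementary set. Moreover, taking children commutes with unions. Given a union of $k$ elementary sets, use the finite tree of axes that exhausts the first one. Each resulting set lies in a union of $k-1$ elementary sets, and we conclude by induction.
\end{proof}

\begin{lemma}\label{split}
If $\kappa'R^2<\pi^2/4$, every $\kappa'$-polyhedron $P$ is a limit of $\kappa'$-polyhedra on which no vertex is the midpoint of a long loop of length at most $2R$.
\end{lemma}

\begin{proof}
We use the excision of a digon, as in \cite{RV} and \cite{OV}. Let $p$ be a vertex, $\omega=\omega(p)$, $s=\pi-\omega/2$ and $a\in\Sigma_p$. Let $q,q'$ be the points at a small distance $\delta$ from $p$ in the directions $a$ and $a+s$. They are joined by two segments, which bound a digon made of two isosceles triangles with apex $p$ and apex angle $s$. Remove this digon and glue its two sides together. The vertex $p$ is replaced by the vertices $q,q'$. As $\delta\to0$, the new polyhedron tends to $P$, and $\omega(q)=\omega(q')\to\omega/2$. Doing this once at each vertex, we may assume that $\omega(p)<\pi$ for all $p$.

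Identify $\Sigma_p$ with $C_\omega$. Let $\Gamma_p$ be the set of pairs of directions at $p$ of long loops with midpoint $p$ and length at most $2R$. It is a compact set of balanced pairs, and we claim that its rank is finite.

Triangulate $P$ finely. A segment meets each edge in a connected set, so the segments issuing from $p$ follow finitely many sequences of triangles. Unfolding these sequences into $\mathbb M_{\kappa'}$ gives, for each final triangle, finitely many images $p_i$ of $p$. The two segments of a long loop at $x$ become segments $p_ix$ and $p_jx$ of equal length. One is mapped to the other by an isometry independent of $x$: the reflection exchanging $p_i$ and $p_j$, or the identity if $p_i=p_j$. Hence either the sum or the difference of their directions at $p$ belongs to a fixed finite subset of $C_\omega$. The claim follows from Lemma \ref{rank}.

Let $n\ge1$ bound the ranks of all the $\Gamma_p$. Split every vertex $p$, with the same $\delta$, along an axis $a$ for which both children of $\Gamma_p$ have rank at most $n-1$. Measure directions $\psi$ at $q$ from the direction pointing away from $p$, with the orientation of $\Sigma_p$. We show that all limit pairs of $\Gamma_q$, as $\delta\to0$, belong to $\Gamma_p^a$.

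Fix a small ball $B$ around $p$. After the excision, it consists of two truncated sectors of angle $s$, exchanged by a reflection that fixes their common boundary. A segment from $q$ cannot pass from one sector to the other before leaving $B$, since reflecting its initial part would make segments branch. So each half of a long loop with midpoint $q$ starts with a geodesic arc in one sector. This arc begins on a side, at distance $\delta$ from the apex and at an angle $|\psi|$, and it reaches $\partial B$. In the limit, therefore, $|\psi|\le s$, and the limit segment leaves $p$ in the direction $a+\psi$. The two directions $\psi_1<\psi_2$ of the loop satisfy
\[
\pi-\omega(q)\le\psi_2-\psi_1\le\pi ,
\]
and the limit loop is a long loop with midpoint $p$. This gives (\ref{child}).

The same holds for $q'$ and $\Gamma_p^{a+s}$. By semicontinuity, all ranks on the new polyhedron are at most $n-1$ for small $\delta$. After $n$ such steps, each arbitrarily small, all the sets $\Gamma_p$ are empty.
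\end{proof}

\begin{lemma}\label{finite}
The surfaces $A$ with $L_R(A)$ finite are dense in $\B(\kappa)$.
\end{lemma}

\begin{proof}
By Lemma \ref{dense}, it suffices to approximate a $\kappa'$-polyhedron $(P,g)$ given by Lemma \ref{split}, where $\kappa'>\kappa$ and $\kappa'R^2<\pi^2/4$. Take $N$ so small that it contains no segment from a point to a farthest point. Let $A=(P,g_f)$ with $f\in\mathcal E$ small. Off the vertices, its curvature $K$ satisfies $K>\kappa$ and $KR^2<\pi^2/4$. Thus $A\in\B(\kappa)$, and segments of length at most $R$ have no conjugate points. Since limits of long loops are long loops, it is still true that no long loop of length at most $2R$ has a vertex as its midpoint.

Let $\sigma_1,\sigma_2\in\Seg_{xy}$ form a long loop, with $\ell=d(x,y)\le R$. We claim that $\#\Seg_{xy}\ge4$. As there are no conjugate points, $\Seg_{xy}$ is finite, and near $y$ the function $d(x,\cdot)$ is the minimum of smooth functions $\rho_\sigma$, $\sigma\in\Seg_{xy}$, with gradients $-v_\sigma$ at $y$. Let $e$ be a unit vector orthogonal to $v_{\sigma_1}=-v_{\sigma_2}$. Along the geodesic with direction $e$, both $\rho_{\sigma_1}$ and $\rho_{\sigma_2}$ have first derivative $0$ at $y$. Their second derivatives have the form $J'(\ell)/J(\ell)$, where $J''+KJ=0$ and $J(0)=0$, and are positive by Sturm's theorem. Since $y$ is a maximum, some $\sigma$ satisfies $v_\sigma\cdot e>0$. The same applies to $-e$, which proves the claim.

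Apply Lemma \ref{trans}, with $m=4$, to the manifold of data
\[
(\ell,x,y,u_1,\dots,u_4,v_1,\dots,v_4),\qquad v_2=-v_1,
\]
where the $u_i$ and $v_i$ are directions at non-conical points $x$ and $y$. Its dimension is $12$, so for most $f$ the realized data form a discrete set. To treat a vertex $x$, let instead each $u_i$ range over the outward normals of a fixed small circle around $x$, contained in $N$. The dimension is then $10$, so for most $f$ no vertex belongs to $L_R(A)$.

For such $f$, suppose that $L_R(A)$ is infinite. Take four segments as above at each point of a sequence of distinct points, and extract a convergent subsequence. The limit contains a long loop, so neither extremity is a vertex. The four limit segments are distinct, because there are no conjugate points. This contradicts discreteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\mathcal G_n$ be the set of $A\in\B(\kappa)$ with the following property: for some $k\geq0$ and $\rho<1/n$ with $k\rho^{1/n}<1$, the set $L_R(A)$ is covered by $k$ open balls of radius $\rho$ whose centres are more than $4\rho$ apart. It is open, because limits of long loops are long loops, and it is dense by Lemma \ref{finite}.

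Let $A\in\bigcap_n\mathcal G_n$. For each $t>0$, these coverings satisfy $k\rho^t\le\rho^{t-1/n}\to0$, so $L_R(A)$ has Hausdorff dimension $0$. If $x\in L_R(A)$ lies in the ball with centre $c$, and $d(z,c)=2\rho$, then $d(x,z)<3\rho$ and $B(z,\rho)$ misses $L_R(A)$. So $L_R(A)$ is porous. It remains to let $R$ run through the positive rationals with $\kappa R^2<\pi^2/4$.
\end{proof}

\section{Surfaces of large diameter}

The restriction in Theorem \ref{two} and its corollary cannot be relaxed.

\begin{theorem}\label{large}
For every $D>\pi/2$ there is a non-empty open set $\mathcal U\subset\A(1)$ of surfaces of diameter less than $D$ with the following property. On most $A\in\mathcal U$, the points joined to their unique farthest point by exactly two segments form a set of positive area. In particular, this set is not $\sigma$-porous.
\end{theorem}

On a polyhedron, let $\gamma_w$ be the geodesic with initial unit vector $w$. The Liouville measure $\mathfrak m$ on unit vectors has total mass $2\pi\area$. Almost every geodesic avoids the vertices, and $\mathfrak m$ is invariant under the geodesic flow. On a $1$-polyhedron, the map $(w,t)\mapsto(\gamma_w(0),\gamma_w(t))$ has Jacobian $\sin t$ for $0<t<\pi$.

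In this section, curves are compared by the Fr\'echet distance, that is, the uniform distance up to reparametrization. A curve is \emph{$\delta$-minimal} if no curve with the same ends, at distance less than $\delta$ from it, is shorter. Its subarcs are then $\delta$-minimal, and those shorter than $\delta/2$ are segments.

\begin{lemma}\label{minimal}
Let $P_n\to P$ be $1$-polyhedra, and let $0<\Lambda<\pi$. Denote by $b_n(\delta)$ the measure of the set of unit vectors $w$ of $P_n$ for which $\gamma_w|_{[0,\Lambda]}$ is not $\delta$-minimal. Then $\lim_{\delta\to0}\limsup_nb_n(\delta)=0$.
\end{lemma}

\begin{proof}
We count geodesics with length in $(\Lambda,\pi)$. Put $I=\int_\Lambda^\pi\sin t\,dt$. Let $M_{n,\delta}(a,b)$ be the number of $\delta$-minimal ones from $a$ to $b$ in $P_n$. By the area formula,
\[
\iint M_{n,\delta}\le\bigl(2\pi\area P_n-b_n(\delta)\bigr)I .
\]
On $P$, let $M_\delta(a,b)$ count those which are the unique shortest curve from $a$ to $b$ at distance at most $2\delta$ from themselves. A geodesic shorter than $\pi$ that avoids the vertices has this property for small $\delta$, as one sees by developing nearby curves into the unit sphere. By monotone convergence, $\iint M_\delta\to2\pi I\area P$ as $\delta\to0$.

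Let $\gamma$ be counted by $M_\delta(a,b)$, and let $a_n,b_n\in P_n$ tend to $a,b$. Minimize the length among the curves of $P_n$ from $a_n$ to $b_n$ at distance at most $2\delta$ from $\gamma$. Broken segments approximating $\gamma$ show that the upper limit of the minimal lengths is at most the length of $\gamma$. So the minimizers converge to $\gamma$, together with their lengths, and they are $\delta$-minimal for large $n$. Hence
\[
\liminf_n M_{n,\delta}(a_n,b_n)\ge M_\delta(a,b).
\]
By Lemma \ref{conv}(d) and Fatou's lemma for weakly convergent measures, we get $\liminf_n\iint M_{n,\delta}\ge\iint M_\delta$. Since $\area P_n\to\area P$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $P$ be the double of an equilateral spherical triangle with sides slightly longer than $\pi/2$. The doubled octant has diameter $\pi/2$, so we may assume $\diam P<D$. The altitudes of the triangle are longer than $\pi/2$. From a point of a side, close to a vertex, draw the perpendicular to the side opposite this vertex, close to the altitude. Its length $\ell$ lies in $(\pi/2,\pi)$. Its two copies are the only segments between their ends. They form a geodesic loop $\gamma:[-\ell,\ell]\to P$ whose extension crosses itself transversally at $\gamma(\pm\ell)$.

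Choose a small $\eta>0$, with $\ell-\eta>\pi/2$ and $\Lambda=\ell+3\eta<\pi$. The two halves have no conjugate points, so $\gamma'(0)$ has a compact neighbourhood $W$ with the following property. For $w\in W$, the geodesic $\gamma_w$ is defined on $[-\ell-2\eta,\ell+2\eta]$ and crosses itself transversally at two times within $\eta/2$ of $\pm\ell$, and the halves of the resulting loop are the only segments between their ends.

Let $L(A)$ be the set of points of $A$ at which there is a long loop. We first prove that
\begin{equation}\label{pos}
\liminf\area L(P_n)>0
\end{equation}
for every sequence of $1$-polyhedra $P_n\to P$.

\textbf{Step 1: many geodesics near $\gamma$.} Take closed balls around $\gamma(0)$ and $\gamma(\eta)$ in the ambient space, so small that every segment of $P$ from the first to the second has its initial vector in $W$. By the area formula and Lemma \ref{conv}(d), the initial vectors of the segments of $P_n$ between these balls have measure at least some $2c>0$, for large $n$. By Lemma \ref{minimal} and the invariance of $\mathfrak m$, there is $\delta>0$ such that, for large $n$, they include a set $W_n$ of measure at least $c$ for which $\gamma_w$ is $\delta$-minimal on both $[-\ell-2\eta,\eta]$ and $[-\eta,\ell+2\eta]$.

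\textbf{Step 2: they contain long loops.} Let $w_n\in W_n$. A subsequence of $\gamma_{w_n}$ converges to a curve which is locally a segment, hence to some $\gamma_w$ with $w\in W$. A transversal crossing is stable under uniform perturbation. So, by Lemma \ref{conv}(c), $\gamma_{w_n}$ contains a loop converging to the loop of $\gamma_w$. Let $x_n$ be its base point, $y_n$ its midpoint and $2l_n$ its length.

For large $n$, any segment $\sigma$ from $x_n$ to $y_n$ is within $\delta/2$ of a half $\beta$ of this loop. The arc $\beta$ is part of a $\delta$-minimal geodesic extending beyond $x_n$, so $\sigma$ and $\beta$ have the same length. Substituting $\sigma$ for $\beta$ in that geodesic gives a $\delta/2$-minimal curve. Since geodesics do not branch, $\sigma=\beta$. Thus the two halves are the only segments from $x_n$ to $y_n$.

For $z\neq y_n$, one of the halves makes an angle at most $\pi/2$ with a segment from $y_n$ to $z$. As $l_n>\pi/2$, the classical use of hinge comparison (compare \cite{GP}) gives
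\[
\cos d(x_n,z)\ge\cos l_n\cos d(y_n,z)>\cos l_n .
\]
So $F_{x_n}=\{y_n\}$. The sequence $w_n$ was arbitrary, so these conclusions hold for all vectors of $W_n$ once $n$ is large, with loops of length between $2\ell-2\eta$ and $2\ell+2\eta$.

\textbf{Step 3: the area of the base points.} Let $X_n\subset L(P_n)$ be the set of base points so obtained. By Step 2, the loop is determined by $x\in X_n$, and therefore depends continuously on $x$. Locally on $X_n$, it develops into the longer great circle arc from $x$ to $Gx$, for a fixed isometry $G$ of the unit sphere. Its length stays in a fixed compact subset of $(\pi,2\pi)$. Hence its velocity at time $t$ is a locally Lipschitz function of $(x,t)$, with a constant depending only on $\ell$ and $\eta$. Up to sign, these velocities cover $W_n$. It follows that $c\le C\area L(P_n)$ with $C$ independent of $n$, which proves (\ref{pos}).

\textbf{Step 4: conclusion.} By (\ref{pos}), there are $c'>0$ and an open neighbourhood $\mathcal U$ of $P$, made of surfaces of diameter less than $D$, such that $\area L\ge c'$ on all $1$-polyhedra of $\mathcal U$. By Lemma \ref{conv}(d), the function $A\mapsto\area L(A)$ is upper semicontinuous. Since polyhedra are dense, $\area L(A)\ge c'$ for all $A\in\mathcal U$.

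It remains to discard the long loops accompanied by a third segment. Let $L^\varepsilon(A)$ be the set of points joined to a farthest point by three segments at mutual Hausdorff distances at least $\varepsilon$, two of which form a long loop. Its area is also upper semicontinuous in $A$. On a smooth surface, apply Lemma \ref{trans} with $m=3$ and $v_2=-v_1$. Here $\dim Q=10$, so for most conformal changes $L^\varepsilon$ lies on countably many smooth images of intervals. Thus $\area L^\varepsilon(A)$ vanishes on a dense subset of $\A(1)$, and hence, by semicontinuity, for most $A$.

So, for most $A\in\mathcal U$, the surface has no conical points and $L(A)\setminus\bigcup_kL^{1/k}(A)$ has area at least $c'$. Each point of this set is joined to a farthest point by exactly two segments. By Theorem \ref{main}, this farthest point is unique almost everywhere.
\end{proof}

\end{document}
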